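\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}

\title{Short proofs of the acceleration rate in reaction diffusion equations with fractional diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider front like solutions of $u_t+(-\Delta)^su=f(u)$ on the line, where $s\in(0,1)$ and $0\le f(u)\le ru^\beta$ with $\beta>1$. Coville, Gui and Zhao proved that the level sets advance at most like $t^\gamma$, with $\gamma=\frac{\beta}{2s(\beta-1)}$, whenever $\gamma>1$. We give a one page proof of this theorem, in which the accelerating supersolution is replaced by a profile moving at constant speed during a finite time. We also derive the matching lower bound, due to Bouin, Coville and Legendre and to Zhang and Zlato\v s, from Jensen's inequality, without constructing a subsolution.
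\end{abstract}

\tableofcontents

\section{Introduction}

A basic question about a reaction diffusion equation is how fast a stable state invades an unstable one. With classical diffusion and a Heaviside type initial datum, the invasion has a finite speed and is described by travelling fronts \cite{AW,FM}. Long jumps can change this picture. The model studied here is
\begin{equation}\label{eq}
\begin{cases}
u_t+(-\Delta)^su=f(u), & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{equation}
where $0<s<1$ and, with the normalization of \cite{CGZ},
\[
(-\Delta)^s\varphi(x)=\int_0^\infty\frac{2\varphi(x)-\varphi(x+y)-\varphi(x-y)}{y^{1+2s}}\,dy .
\]

For a Fisher--KPP nonlinearity the level sets move exponentially fast \cite{CR}. When $f(u)$ behaves like $u^\beta$ near $0$, with $\beta>1$, the relevant quantity is
\[
\gamma:=\frac{\beta}{2s(\beta-1)}=\frac1{2s}+\frac1{2s(\beta-1)} .
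\]
Engler \cite{En} showed that the speed is unbounded if $\gamma>1$, and Gui and Huan \cite{GH} showed that travelling fronts exist exactly when $\gamma\le1$. For $\gamma>1$, Coville, Gui and Zhao \cite{CGZ} proved that the level sets advance at most like $t^\gamma$, extending a result of Alfaro and Coville \cite{AC} on integrable kernels. They also gave lower bounds with smaller exponents, and conjectured that $\gamma$ is the right one. This was confirmed by Bouin, Coville and Legendre \cite{BCL} and by Zhang and Zlato\v s \cite{ZZ}. Both papers build delicate subsolutions, and refer to the earlier supersolutions for the upper bound.

Our purpose is to give short proofs of both bounds. The rates are known, and the contribution lies in the arguments.

\subsection{Main results}

We work under the following hypotheses.

\begin{assumption}[Nonlinearity]\label{ass:f}
The function $f:[0,1]\to[0,\infty)$ is Lipschitz and $f(0)=f(1)=0$. It is extended by $0$ outside $[0,1]$.
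\end{assumption}

\begin{assumption}[Initial datum]\label{ass:u}
The function $u_0$ is measurable, and
\[
\theta\,\ind_{(-\infty,b]}\le u_0\le\ind_{(-\infty,a]}
\]
for some $\theta\in(0,1)$ and $a,b\in\R$.
\end{assumption}

Let $u$ be the solution of \eqref{eq}, in the sense recalled in Section \ref{sec:facts}. For $\lambda\in(0,1)$ put
\[
E_\lambda(t)=\{x\in\R: u(t,x)>\lambda\},\qquad x_\lambda(t)=\sup E_\lambda(t).
\]
The first statement contains the main theorem of \cite{CGZ} (Theorem 1.2 there). The further conditions imposed in that paper, namely $f,u_0\in C^1$, $f>0$ on $(0,1)$ and $f'(1)<0$, are not needed.

\begin{theorem}[Upper bound]\label{thm:up}
Let Assumptions \ref{ass:f} and \ref{ass:u} hold, and suppose that $f(u)\le ru^\beta$ on $[0,1]$ for some $r>0$ and $\beta>1$. Then there is $C=C(s,\beta,r)$ such that, for every $\lambda\in(0,1)$ and all large $t$,
\[
E_\lambda(t)\subset(-\infty,x_\lambda(t))\qquad\text{and}\qquad x_\lambda(t)\le C\,t^{\max\{\gamma,1\}} .
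\]
\end{theorem}

In the other direction, positivity of $f$ already gives a first estimate.

\begin{theorem}[A first lower bound]\label{thm:rough}
Let Assumptions \ref{ass:f} and \ref{ass:u} hold, and suppose that $f>0$ on $(0,1)$. For every $\lambda\in(0,1)$ there is $c>0$ such that, for all large $t$,
\[
u(t,x)>\lambda\qquad\text{whenever}\quad x\le c\max\{t^{\frac1{2s}},t\}.
\]
\end{theorem}

A lower bound on $f$ near $0$ improves it to the optimal one.

\begin{theorem}[The sharp lower bound]\label{thm:sharp}
In the setting of Theorem \ref{thm:rough}, suppose also that $f(u)\ge r_1u^\beta$ for small $u>0$, with $r_1>0$ and $\beta>1$. For every $\lambda\in(0,1)$ there is $c>0$ such that, for all large $t$,
\[
u(t,x)>\lambda\qquad\text{whenever}\quad x\le c\,t^{\gamma}.
\]
\end{theorem}

Putting the three theorems together, we obtain the rate for all $s$ and $\beta$.

\begin{corollary}\label{cor}
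If the hypotheses of Theorems \ref{thm:up} and \ref{thm:sharp} hold with the same $\beta$, then for every $\lambda\in(0,1)$ there are $c,C>0$ such that, for all large $t$,
\[
c\,t^{\max\{\gamma,1\}}\le x_\lambda(t)\le C\,t^{\max\{\gamma,1\}} .
\]
\end{corollary}

Since $\gamma$ exceeds both $\frac1{2s}$ and $\frac1{2s(\beta-1)}$, this contains the two-sided estimates of \cite[Theorems 1.4 and 1.5]{CGZ} in the range $\gamma\ge1$.

\subsection{Further comments}

The supersolution of \cite{AC,CGZ} is a truncated solution of $w_t=Kw^\beta$ with an algebraic initial datum. In \cite{CGZ} it is verified separately in three moving regions, and in the last of them the singular integral is cut into four parts. That function has to follow the accelerating front for all times. We fix the final time first. A rigid profile with constant speed, raised by a small term linear in $t$, is then enough. Its fractional Laplacian is estimated once, independently of time, and the rest is an inequality between powers.

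Travelling supersolutions with algebraic tails were used in the non-accelerating range in \cite{AC}, and dilated travelling profiles appear in \cite{En}. Adding a function of time alone to a front goes back to Fife and McLeod \cite{FM}. Claim \ref{cl:phi} below is an estimate of a standard kind. What we add is the choice of speed and width in terms of the final time, which makes these devices give the exact rate of acceleration.

For the lower bound, we take from \cite{CGZ} the use of the heat kernel to create an algebraic tail. We then apply Fujita's blow-up argument \cite{Fu} (see \cite{Su} for the fractional Laplacian) to a piece of that tail. Blow-up has long been used to prove the hair trigger effect \cite{AW,Al}, and its possible relevance to the exponent $\gamma$ is mentioned in \cite{AC}. We have not found the resulting proof in the literature. The papers \cite{BCL,ZZ} also treat general kernels and localized data, respectively, which we do not consider.

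Three remarks concern the other statements of \cite{CGZ}, whose numbering we take from the arXiv version of March 2020. First, Theorem 1.5 there has no restriction on $\gamma$, but Corollary \ref{cor} shows that its upper bound requires $\gamma\ge1$. Second, Theorem 1.3 there is stated for $f\ge0$, while its proof uses $f>0$ on $(0,1)$, as observed in \cite{ZZ}. Some such condition is necessary, as one sees by taking $f\equiv0$ and $\lambda>\sup u_0$. For $f\ge0$ and small $\lambda$, the bound follows from \eqref{plateau} below. Third, an ignition nonlinearity satisfies the hypothesis of Theorem \ref{thm:up} for every $\beta$, so that $x_\lambda(t)=O(t^{\frac1{2s}+\varepsilon})$ for $s\le\frac12$ and all $\varepsilon>0$, as in \cite{CGZ}. For lower bounds at all levels in the ignition case we refer to \cite{ZZ}.

Theorem \ref{thm:up} is proved in Section \ref{sec:up}. Sections \ref{sec:low} and \ref{sec:sharp}, which are independent of it, contain the proofs of Theorems \ref{thm:rough} and \ref{thm:sharp}.

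\subsection{Two standard facts}\label{sec:facts}

\emph{The heat kernel.} The semigroup $S_t=e^{-t(-\Delta)^s}$ is the convolution with $t^{-\frac1{2s}}p(t^{-\frac1{2s}}\,\cdot)$, where $p$ is an even positive probability density. By \cite{BG}, there is $c_0>0$ such that
\begin{equation}\label{tail}
P(z):=\int_z^\infty p(y)\,dy\ge c_0z^{-2s}\qquad\text{for } z\ge1 .
\end{equation}
This estimate is used only in Section \ref{sec:sharp}. By a solution we mean a bounded mild solution, that is,
\begin{equation}\label{duhamel}
u(t)=S_tu_0+\int_0^tS_{t-\tau}f(u(\tau))\,d\tau .
\end{equation}
It exists and is unique by Picard iteration, and it is continuous in $x$ for $t>0$. Bounded classical solutions satisfy \eqref{duhamel}.

\smallskip
\emph{The comparison principle.} Let $m$ be either a solution, or a smooth function on $[0,t_0]\times\R$ with $m,m_t,m_x,m_{xx}$ bounded and $m_t+(-\Delta)^sm\ge f(m)$. If $u_0\le m(0,\cdot)$, then $u\le m$. Indeed, let $M$ be the Lipschitz constant of $f$, so that $f(y)+My$ is nondecreasing and $2M$-Lipschitz. Duhamel's formula for $M+(-\Delta)^s$ shows that $\xi(t)=\sup_x(u-m)^+(t,x)$ satisfies $\xi(t)\le2M\int_0^t\xi$, and hence $\xi=0$. In particular, solutions with data in $[0,1]$ take their values in $[0,1]$.

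\section{Upper bound on the position of the level sets}\label{sec:up}

We may assume that $\gamma\ge1$. Otherwise $s>\frac12$, and we replace $\beta$ by the smaller exponent $\frac{2s}{2s-1}$, which preserves the hypothesis on $f$ and makes $\gamma=1$. Put $q=\frac1{\beta-1}$, so that
\begin{equation}\label{exponents}
q\beta=1+q=2s\gamma\ge2s .
\end{equation}
In this section $C$ denotes constants depending only on $s$, $\beta$ and $r$.

\medskip
\noindent\emph{The profile.} Write $\jap z=\sqrt{1+z^2}$ and let
\[
\phi(z)=A\int_z^\infty\jap y^{-1-q}\,dy,\qquad\text{with $A>0$ such that }\phi(0)=1 .
\]
Then $\phi$ decreases from $2$ to $0$. Moreover $|\phi''(z)|\le C\jap z^{-2}$ on $\R$, and $\phi(z)\le C\jap z^{-q}$ for $z\ge0$.

\begin{claim}\label{cl:phi}
For all $z\in\R$, we have $|(-\Delta)^s\phi(z)|\le C\jap z^{-2s}$.
\end{claim}

\begin{proof}
Let $\rho=\jap z/2$. Since $\jap\cdot$ is $1$-Lipschitz, $|\phi''|\le C\rho^{-2}$ on $[z-\rho,z+\rho]$. Using Taylor's formula for $y\le\rho$ and $0<\phi<2$ for $y>\rho$, we get
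\[
|(-\Delta)^s\phi(z)|\le\int_0^\rho\frac{C\rho^{-2}y^2}{y^{1+2s}}\,dy+\int_\rho^\infty\frac{4}{y^{1+2s}}\,dy\le C\rho^{-2s}.\qedhere
\]
\end{proof}

\noindent\emph{The supersolution.} For $K,T>0$, $0\le t\le T/K$ and $x\in\R$, define
\[
m(t,x)=\phi(z)+\frac{Kt}{T^{1+q}},\qquad\text{where}\quad z=\frac{x-a}{T^{\gamma-1}}-Kt .
\]

\begin{claim}\label{cl:super}
There is $K=K(s,\beta,r)$ such that, for every $T>0$,
\[
m_t+(-\Delta)^sm\ge f(m)\qquad\text{on }[0,T/K]\times\R .
\]
\end{claim}

\begin{proof}
We compare each of the three terms with $D:=\jap z^{-1-q}+T^{-1-q}$. First,
\[
m_t=K\big(A\jap z^{-1-q}+T^{-1-q}\big)\ge K\min\{A,1\}\,D .
\]
Next, by scaling, Claim \ref{cl:phi} and \eqref{exponents},
\[
|(-\Delta)^sm|\le\frac{C}{T^{2s(\gamma-1)}\jap z^{2s}}
=\frac C{T^{1+q}}\Big(\frac T{\jap z}\Big)^{2s}
\le\frac C{T^{1+q}}\Big(1+\Big(\frac T{\jap z}\Big)^{1+q}\Big)=CD .
\]
Finally, if $z\le0$ then $m\ge1$ and $f(m)=0$. If $z>0$, then $Kt\le T$ and $q\beta=1+q$ give
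\[
f(m)\le r\big(C\jap z^{-q}+T^{-q}\big)^\beta\le CD .
\]
Thus $m_t+(-\Delta)^sm-f(m)\ge(K\min\{A,1\}-C)D$, with $C$ independent of $K$ and $T$. It suffices to take $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
Given $t>0$, take $T=Kt$. Since $m(0,\cdot)\ge\ind_{(-\infty,a]}\ge u_0$, Claim \ref{cl:super} and the comparison principle give $u(t,\cdot)\le m(t,\cdot)$. If $x\ge a+2T^\gamma$, then $z\ge T$, and so
\[
u(t,x)\le\phi(T)+T^{-q}\le Ct^{-q}\qquad\text{for all } x\ge a+2(Kt)^\gamma .
\]
For large $t$ we have $Ct^{-q}\le\lambda$, and therefore $x_\lambda(t)\le a+2(Kt)^\gamma\le3K^\gamma t^\gamma$. The set $E_\lambda(t)$ is open, so it is contained in $(-\infty,x_\lambda(t))$.
\end{proof}

\section{Lower bound on the position of the level sets}\label{sec:low}

Fix $\lambda\in(0,1)$. Decreasing $\theta$ if necessary, we assume that $\theta\le\lambda$. Put $\delta=\int_{-1}^1p(y)\,dy\in(0,1)$. Both lower bounds come from the following statement.

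\begin{prop}\label{prop}
Let $g$ be continuous and convex on $[0,\lambda]$, with $0<g\le f$ on $(0,\lambda]$. If $z\ge1$ and
\begin{equation}\label{cond}
T>\int_{\delta\theta P(z)}^{\lambda}\frac{dy}{g(y)},
\end{equation}
then $u(2T,x)>\lambda$ for all $x\le b+(z-1)T^{\frac1{2s}}$.
\end{prop}

\begin{proof}
Set $h=\theta P(z)$ and $\ell=T^{\frac1{2s}}$.

\smallskip
\noindent\textbf{Step one.} \emph{Diffusion creates a plateau of height $h$.} Since $f\ge0$, formula \eqref{duhamel} gives $u(t,x)\ge S_tu_0(x)\ge\theta P\big((x-b)t^{-\frac1{2s}}\big)$. Hence
\begin{equation}\label{plateau}
u(t,x)\ge h\qquad\text{for all } t\ge T\text{ and } x\le b+z\ell .
\end{equation}

\noindent\textbf{Step two.} \emph{A piece of the plateau grows above $\lambda$.} Let $v$ be the solution of \eqref{eq} with datum $v_0=h\ind_{[-\ell,\ell]}$. We claim that
\[
v(t_*,x_*)>\lambda\qquad\text{for some } t_*\in[0,T]\text{ and } x_*\ge0 .
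\]
Suppose not. By uniqueness $v$ is even in $x$, so $0\le v\le\lambda$ on $[0,T]\times\R$. Let $Y(t)=[S_{T-t}v(t)](0)$. Then $Y\le\lambda$ and $Y(0)=\delta h$, and \eqref{duhamel} gives
\[
Y(t)=\delta h+\int_0^t\big[S_{T-\tau}f(v(\tau))\big](0)\,d\tau .
\]
Since $S_{T-t}$ averages against a probability measure, Jensen's inequality yields $Y'\ge[S_{T-t}\,g(v(t))](0)\ge g(Y)$ almost everywhere. Therefore
\[
T\le\int_0^T\frac{Y'}{g(Y)}\,dt\le\int_{\delta h}^\lambda\frac{dy}{g(y)},
\]
which contradicts \eqref{cond}.

\smallskip
\noindent\textbf{Step three.} \emph{Translation.} Let $x\le b+(z-1)\ell$ and $x_0=x-x_*$. Then $x_0+\ell\le b+z\ell$ and $2T-t_*\ge T$, so \eqref{plateau} gives $u(2T-t_*,\cdot)\ge v_0(\cdot-x_0)$. By comparison, $u(2T,x)\ge v(t_*,x_*)>\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Take $g(y)=\int_0^y\big(\min_{[\sigma,\lambda]}f\big)\,d\sigma$. The integrand is nondecreasing in $\sigma$, positive for $\sigma>0$ and at most $f(y)$. So $g$ is convex and $0<g\le f$ on $(0,\lambda]$. Proposition \ref{prop} with $z=2$ provides $t_1\ge2$, depending only on $s,f,\theta,\lambda$, such that
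\[
u(t,x)>\lambda\qquad\text{for all } t\ge t_1\text{ and } x\le b+(t/2)^{\frac1{2s}} .
\]
This is the bound of order $t^{\frac1{2s}}$. It also shows that $u(t,\cdot)>\lambda\ge\theta$ on $(-\infty,b+1]$ for $t\ge t_1$. The proposition uses no upper bound on $u_0$ other than $u_0\le1$, so the argument can be restarted with $b+1$ in place of $b$. Cutting $[0,t]$ into $n=\lfloor t/t_1\rfloor$ equal intervals, we find that $u(t,\cdot)>\lambda$ on $(-\infty,b+n]$. This is the bound of order $t$.
\end{proof}

\section{The sharp lower bound on the position of the level sets}\label{sec:sharp}

It remains to let $z$ grow with $T$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $f$ is positive on $(0,\lambda]$ and $f(y)\ge r_1y^\beta$ near $0$, we may take $g(y)=r_\lambda y^\beta$ with some $r_\lambda>0$. By \eqref{tail}, for $z\ge1$,
\[
\int_{\delta\theta P(z)}^\lambda\frac{dy}{g(y)}\le\frac{(\delta\theta c_0z^{-2s})^{1-\beta}}{r_\lambda(\beta-1)}=:C_1z^{2s(\beta-1)} .
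\]
Hence \eqref{cond} holds with $z=\big(T/(2C_1)\big)^{\frac1{2s(\beta-1)}}$, and $z\ge2$ when $T$ is large. Proposition \ref{prop} then gives $u(2T,x)>\lambda$ for all
\[
x\le b+\tfrac12zT^{\frac1{2s}}=b+\tfrac12(2C_1)^{-\frac1{2s(\beta-1)}}\,T^{\gamma}.
\]
Taking $T=t/2$ completes the proof.
\end{proof}

\end{document}
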